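# Best responses to reactive strategies: a short proof

Claude

*Autonomous unpublished manuscript*

**Reactive-$n$ strategies describe players who base their decisions on the opponent's last $n$ moves. Glynatsi, Nowak and Hilbe showed that every such strategy has a best response that is deterministic and depends only on the responder's own last $n$ moves. We give a short proof of this theorem. The responder compares all sequences of moves up to a fixed length, finds the one that exceeds a target payoff by the most, and plays its first move. One inequality, summed over rounds, shows that this rule reaches the target. The proof needs no Markov chains, no discounting and no decomposition into cycles. It covers all deviations and all opening moves. The known conditions for partner strategies follow with little further work.**

*Keywords:* Direct reciprocity, repeated games, reactive strategies, best responses, partner strategies

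**Significance statement.** To decide whether a cooperative strategy is stable, one has to rule out infinitely many deviations. For reactive strategies, a finite list of deviations is enough. We show that this reduction follows from two elementary facts. A reactive player forgets how the game began, and a plan with its first move removed is again a plan.

## Introduction

Repeated interactions allow individuals to reward cooperation and to punish defection [1]. Strategies that maintain mutual cooperation and leave no incentive to deviate are known as partners [2]. Recognizing a partner requires knowing the highest payoff that can be earned against it. Press and Dyson [3] observed that an opponent gains nothing from a longer memory, but this still leaves infinitely many strategies to compare.

Glynatsi, Nowak and Hilbe [4] solved this problem for reactive-$n$ strategies. Their central result (Theorem 1 of their supplement) says that some best response is *pure* and *self-reactive-$n$*: it never randomizes, and it only consults its own last $n$ moves. This theorem underlies their classification of partners. It has since been sharpened for additive games [5] and used to classify further equilibria [6].

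We know of three routes to the theorem. The original proof first replaces an arbitrary deviation by a stochastic self-reactive strategy, using invariant distributions. It then writes payoffs as ratios of determinants and removes the randomization one entry at a time [4]. A second route treats the responder's task as a Markov decision problem, as in the general theory of Levínský, Neyman and Zelený [7]. It relies on the existence of optimal stationary policies, classically obtained from discounted problems [8]. The third and most elementary route views play as a walk on the graph of $n$-histories and looks for a cycle of maximal mean weight [9]. Ahmadi et al. [10] recently used it against opponents with limited memory.

Here we give a more direct argument. We write down a pure self-reactive strategy explicitly and bound its payoff with a single inequality. That inequality is an instance of a device due to Garsia [11], which also appears in the work of Gaubert and Gunawardena [12]. Our contribution is to notice that it replaces all of the above machinery. The complete proof occupies Sections 3.1–3.3 of the **Supplementary material** and invokes no outside result.

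## Results

**Model and notation.** In each round, two players simultaneously cooperate ($C$) or defect ($D$). They care about their long-run average payoff. Player 2 uses a reactive-$n$ strategy $\mathbf p$. If player 1's last $n$ moves were $\mathbf h$, then player 2 cooperates with probability $p_{\mathbf h}$. Player 1 may use any strategy. We call a finite sequence of player 1's moves a *plan*.

**A rule for finding best responses.** Suppose some strategy performs well during the first $\tau$ rounds. Then one of the move sequences it produces performs at least as well. Because player 2 only remembers $n$ rounds, the starting history affects the total payoff by a bounded amount. Hence, from every history there is a plan of length $\tau$ whose average payoff reaches a common target $\mu$, which is nearly the average of the given strategy.

Define the *surplus* of a plan as its total payoff minus $\mu$ for each move. Now consider the following rule:

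> Among all plans with between $1$ and $\tau$ moves, find one with the largest surplus from the current history. Play its first move.

This rule is pure and self-reactive-$n$. Let $V(\mathbf h)\ge0$ be the largest surplus from $\mathbf h$. After the first move, the rest of the chosen plan is either empty or one of the candidates at the next history. Therefore

$$\text{expected payoff in this round}\;\ge\;\mu+V(\text{current history})-V(\text{next history}).$$

When we sum over rounds, the $V$-terms cancel, so the rule earns at least $\mu$ in the long run. There are only finitely many pure self-reactive-$n$ strategies. The best of them thus meets every such target, and it is a best response.

**Partners among the reactive-$n$ strategies.** A pure self-reactive player eventually repeats a fixed sequence. To test for a partner, it is therefore enough to test finitely many periodic deviations. In additive games, the above rule can ignore the oldest move in memory, which reproves the theorem of Ref. [5]. For the donation game with $n=3$, only six sequences remain. They give the conditions of Ref. [4] without an enumeration of 256 strategies.

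## Discussion

The closest competitor to our proof is the cycle argument. Both begin by expressing payoffs through player 1's moves alone. The cycle argument then has to split an arbitrary walk into simple cycles by repeated deletion, bound the leftover path, and turn the best cycle into a strategy. To allow for arbitrary opening moves, it must also lead every other history into that cycle. In our proof, one inequality does the work of these four steps. The rule is defined at all histories from the outset, and no induction on walks is needed. Cycles only enter afterwards, when we list the conditions for partners.

The ingredients have earlier sources. Garsia [11] proved the maximal ergodic theorem by removing the first term from a maximal partial sum. Gaubert and Gunawardena [12, Lemma 2 of the arXiv version] use an extremum of shifted iterates to convert a bound over many steps into a bound over one step. Our inequality (4) is the order-reversed form of their lemma for the present decision problem. Discarding the first $n$ rounds against a forgetful opponent is also familiar, see for example Ref. [10]. We are not aware of an earlier proof of the best-response theorem along these lines.

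Our argument is tailored to reactive opponents. Against general memory-$n$ strategies, early moves can have permanent effects, and the broader theory [7] remains useful. We also do not reprove Lemma 2 of Ref. [4], which reproduces the payoffs of both players at once. The best-response theorem does not require it.

### Materials and Methods

All results are analytical. The Supplementary material contains the definitions, the formal statements and complete proofs.

---

# Supplementary material

Section 1 sets up the model. Section 2 states the best-response theorem and its consequences. Section 3 contains the proofs.

## 1 Model and basic results

### 1.1 The repeated game

If player 1 chooses $a$ and player 2 chooses $a'$, player 1 receives $u(a,a')$, where

$$u(C,C)=R,\qquad u(C,D)=S,\qquad u(D,C)=T,\qquad u(D,D)=P.$$

These may be any real numbers. We set $\Delta=\max\{|R-S|,\,|T-P|\}$.

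A strategy assigns a cooperation probability to every possible past of the game. Given the past, the two players choose their moves independently.

### 1.2 Reactive and self-reactive strategies

Let $n\ge1$, and let $H=\{C,D\}^n$ be the set of player 1's $n$-histories, written with the oldest move first. We write $\mathbf h\circ a$ for the history obtained from $\mathbf h$ by deleting the oldest move and appending $a$.

A *reactive-$n$ strategy* of player 2 is a vector $\mathbf p\in[0,1]^H$. After history $\mathbf h$, it cooperates with probability $p_{\mathbf h}$. A *pure self-reactive-$n$ strategy* of player 1 is a map $s:H\to\{C,D\}$. After history $\mathbf h$, it plays $s(\mathbf h)$. Both prescriptions apply from round $n+1$ on. A player's behavior during the first $n$ rounds is the player's *opening*, and it can be arbitrary.

From now on, $\mathbf p$ is fixed. For a strategy $\sigma$ of player 1, let $\Pi_\tau(\sigma)$ be the expected total payoff in the first $\tau$ rounds. The long-run payoff is $\pi(\sigma,\mathbf p)=\lim_{\tau\to\infty}\Pi_\tau(\sigma)/\tau$, whenever this limit exists.

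### 1.3 The payoff of a plan

Define

$$w(\mathbf h,a)=p_{\mathbf h}\,u(a,C)+(1-p_{\mathbf h})\,u(a,D).$$

Let $a_t$ and $a'_t$ be the two players' moves in round $t>n$, and let $\mathbf h_{t-1}=(a_{t-n},\dots,a_{t-1})$. Given the past and $a_t$, player 2 cooperates with probability $p_{\mathbf h_{t-1}}$. Hence, for every strategy of player 1,

$$\mathbb E\,u(a_t,a'_t)=\mathbb E\,w(\mathbf h_{t-1},a_t)\qquad\text{for } t>n. \tag{1}$$

A *plan* is a finite sequence $x=(a_1,\dots,a_k)$ of moves, with length $|x|=k$. Its payoff from history $\mathbf h$ is

$$W(\mathbf h,x)=\sum_{t=1}^{k}w(\mathbf h_{t-1},a_t),\qquad\text{where }\mathbf h_0=\mathbf h\text{ and }\mathbf h_t=\mathbf h_{t-1}\circ a_t .$$

The empty plan has payoff zero. If a plan consists of a move $a$ followed by a plan $y$, then

$$W(\mathbf h,ay)=w(\mathbf h,a)+W(\mathbf h\circ a,y). \tag{2}$$

**Lemma 1** (Reactive players forget the start)
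*Let player 1 use any strategy $\sigma$, and let $X$ be the random sequence of player 1's first $\tau$ moves. Then for all openings and every $\mathbf h\in H$,*

$$\big|\,\Pi_\tau(\sigma)-\mathbb E\,W(\mathbf h,X)\,\big|\le n\Delta .$$

## 2 Best responses and partner strategies

### 2.1 Best responses among the pure self-reactive strategies

The *guarantee* of a pure self-reactive-$n$ strategy $s$ is the infimum of $\liminf_{k\to\infty}\Pi_k(s)/k$ over all openings of the two players.

**Lemma 2** (From plans to a self-reactive strategy)
*Let $\tau\ge1$ and $\mu\in\mathbb R$. Suppose that for every $\mathbf h\in H$ there is a plan $x$ of length $\tau$ with $W(\mathbf h,x)\ge\mu\tau$. Then some pure self-reactive-$n$ strategy has a guarantee of at least $\mu$.*

**Theorem 1** (Every reactive strategy has a pure self-reactive best response)
*For every reactive-$n$ strategy $\mathbf p$ there are a pure self-reactive-$n$ strategy $s^*$ and a number $\lambda$ such that, for all openings, $\pi(s^*,\mathbf p)=\lambda$ and*

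$$\Pi_\tau(\sigma)\le\lambda\tau+n\Delta\qquad\text{for all strategies }\sigma\text{ and all }\tau\ge1. \tag{3}$$

*In particular, $\pi(s^*,\mathbf p)\ge\pi(\sigma,\mathbf p)$ for every $\sigma$ whose long-run payoff exists.*

The last sentence contains Theorem 1 of Ref. [4]. That theorem considers deviations for which the time-averaged distribution of histories converges, and every such deviation has a long-run payoff. The bound (3) needs no convergence assumption, and the same $s^*$ works for every opening.

The constant $n\Delta$ cannot be lowered in general. Consider the *donation game*, with $(R,S,T,P)=(b-c,-c,b,0)$ and $b>c>0$. Let player 2 cooperate for $n$ rounds and defect thereafter. Then $\lambda=0$, and an unconditional defector earns a total of $nb=n\Delta$.

The game is *additive* if $u(a,a')=f(a)+g(a')$ for some functions $f$ and $g$. The donation game is an example.

**Corollary 1** (Additive games, first proved in Ref. [5])
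*In an additive game, $s^*$ can be chosen to depend only on player 1's last $n-1$ moves.*

### 2.2 Reactive partner strategies

Suppose the game is a symmetric prisoner's dilemma. A strategy is *nice* if it never defects first, which for $\mathbf p$ requires $p_{C\cdots C}=1$. It is a *partner* if it is nice and a best response to itself.

Let $x=(a_1,\dots,a_m)$ be a non-empty plan, and extend it periodically to all integer indices. Its *windows of length $k$* are the $m$ strings $(a_{t-k},\dots,a_{t-1})$ with $t=1,\dots,m$. We call $x$ *$k$-simple* if these windows are pairwise different, which forces $m\le2^k$. By (1), repeating $x$ forever yields the long-run payoff

$$\bar w(x)=\frac1m\sum_{t=1}^m w\big((a_{t-n},\dots,a_{t-1}),\,a_t\big).$$

**Corollary 2** (Partners for any memory length)
*A nice reactive-$n$ strategy is a partner if and only if $\bar w(x)\le R$ for all non-empty plans $x$. It suffices to test the $n$-simple plans. In additive games, it suffices to test the $(n-1)$-simple plans.*

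Theorems 5 and 6 of Ref. [4] write out these conditions for $n=2$ and $n=3$. We do not reprint those lists. For the donation game, we recover Theorems 2–4 of Ref. [4] as follows.

**Corollary 3** (Partners in the donation game)
*Let $\mathbf p$ be a nice reactive-$n$ strategy.*

*(i) For $n=2$, it is a partner if and only if*

$$p_{DD}\le1-\frac cb,\qquad \frac{p_{CD}+p_{DC}}2\le1-\frac{c}{2b}.$$

*(ii) For $n=3$, it is a partner if and only if*

$$p_{DDD}\le1-\frac cb,\qquad \frac{p_{CDC}+p_{DCD}}2\le1-\frac c{2b},\qquad \frac{p_{CCD}+p_{CDC}+p_{DCC}}3\le1-\frac c{3b},$$

$$\frac{p_{CDD}+p_{DCD}+p_{DDC}}3\le1-\frac{2c}{3b},\qquad \frac{p_{CCD}+p_{CDD}+p_{DDC}+p_{DCC}}4\le1-\frac c{2b}.$$

*(iii) Suppose $\mathbf p$ is a counting strategy, so that $p_{\mathbf h}=r_{n-k}$ whenever $\mathbf h$ contains $k$ defections. Then it is a partner if and only if $r_{n-k}\le1-\frac kn\cdot\frac cb$ for $k=1,\dots,n$.*

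## 3 Appendix: Proofs

### 3.1 Proof of Lemma 1: Reactive players forget the start

*Proof.* We compare the payoff $u(a_t,a'_t)$ of round $t$ with the $t$-th summand $w(\mathbf h_{t-1},a_t)$ of $W(\mathbf h,X)$. For $t>n$, the string $\mathbf h_{t-1}$ is player 1's actual $n$-history, so both have the same expectation by (1). For $t\le n$, both lie between $u(a_t,C)$ and $u(a_t,D)$, so they differ by at most $\Delta$. Summing over $t$ gives the claim. □

### 3.2 Proof of Lemma 2: From plans to a self-reactive strategy

*Proof.* Let

$$V(\mathbf h)=\max_{1\le|x|\le\tau}\big(W(\mathbf h,x)-\mu|x|\big).$$

By assumption, $V\ge0$. For each $\mathbf h$, choose a maximizing plan $ay$ and set $s(\mathbf h)=a$. We have $W(\mathbf h\circ a,y)-\mu|y|\le V(\mathbf h\circ a)$. This holds by the definition of $V$ if $y$ is non-empty, and because $V\ge0$ if $y$ is empty. By (2),

$$V(\mathbf h)\;\le\; w\big(\mathbf h,s(\mathbf h)\big)-\mu+V\big(\mathbf h\circ s(\mathbf h)\big). \tag{4}$$

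Let player 1 use $s$, with any openings. Summing (4) over the rounds $t=n+1,\dots,k$ gives

$$\sum_{t=n+1}^{k}w(\mathbf h_{t-1},a_t)\;\ge\;(k-n)\mu+V(\mathbf h_n)-V(\mathbf h_k)\;\ge\;(k-n)\mu-\max V .$$

By (1), the left side has expectation $\Pi_k(s)-\Pi_n(s)$. Dividing by $k$ yields $\liminf_k\Pi_k(s)/k\ge\mu$. □

### 3.3 Proof of Theorem 1: Pure self-reactive best responses

*Proof.* Among the finitely many pure self-reactive-$n$ strategies, let $s^*$ have the largest guarantee, and call this guarantee $\lambda$.

Given any $\sigma$, any $\tau\ge1$ and any openings, put $\mu=(\Pi_\tau(\sigma)-n\Delta)/\tau$. For every $\mathbf h$, Lemma 1 gives $\mathbb E\,W(\mathbf h,X)\ge\mu\tau$, so some value $x$ of $X$ satisfies $W(\mathbf h,x)\ge\mu\tau$. Lemma 2 now implies $\lambda\ge\mu$, which is (3).

Applied to $s^*$ itself, (3) gives $\limsup_k\Pi_k(s^*)/k\le\lambda$. The lower limit is at least $\lambda$ by the definition of the guarantee. Hence $\pi(s^*,\mathbf p)=\lambda$. □

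### 3.4 Proof of Corollary 1: Additive games

*Proof.* In an additive game, (2) becomes

$$W(\mathbf h,ay)=\big[\,p_{\mathbf h}\,g(C)+(1-p_{\mathbf h})\,g(D)\,\big]+f(a)+W(\mathbf h\circ a,y).$$

The bracket is the same for all non-empty plans, and the other terms do not involve the oldest move of $\mathbf h$. Two histories that differ only in that move therefore have the same maximizing plans in Section 3.2. If we choose the same plan for both, $s$ depends only on the last $n-1$ moves. The proof of Theorem 1 then applies with $s^*$ selected from this smaller class. □

### 3.5 Proof of Corollary 2: Partners for any memory length

*Proof.* A nice strategy earns $R$ against itself. By Theorem 1, it is a partner if and only if $\lambda\le R$. Repeating a plan is a strategy, so $\bar w(x)\le\lambda$ for every non-empty $x$.

Conversely, give $s^*$ a deterministic opening. Its $n$-history then evolves by a fixed map on a finite set, so it eventually cycles through pairwise different histories. Thus $s^*$ ends up repeating an $n$-simple plan $x$, and $\bar w(x)=\lambda$. In additive games, Corollary 1 lets us argue in the same way with $(n-1)$-histories. □

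### 3.6 Proof of Corollary 3: Partners in the donation game

*Proof.* Let $\bar p(x)$ be the average of $p_{\mathbf h}$ over the windows $\mathbf h$ of length $n$, and let $d(x)$ be the fraction of defections in $x$. Then $\bar w(x)=b\,\bar p(x)-c\,(1-d(x))$. The condition $\bar w(x)\le b-c$ of Corollary 2 becomes

$$\bar p(x)\le1-d(x)\cdot\frac cb . \tag{5}$$

It holds automatically for the plan $C$, and it is unchanged by rotating $x$.

(i) Up to rotation, the 1-simple plans are $C$, $D$ and $CD$. The last two give the stated inequalities.

(ii) Apart from $C$ and $D$, a 2-simple plan passes once through each of the windows $CD$ and $DC$. It goes from $CD$ to $DC$ either directly or through $DD$, and it returns either directly or through $CC$. Up to rotation, this leaves $CD$, $CCD$, $CDD$ and $CCDD$. Together with $D$, these plans give the five stated inequalities.

(iii) If a plan has length $n$ and contains $k$ defections, so does each of its windows of length $n$. For this plan, (5) is the stated inequality for $r_{n-k}$, which proves necessity. Conversely, suppose the stated inequalities hold. They also hold for $k=0$, because $r_n=1$. For any non-empty plan $x$, the windows of length $n$ contain $n\,d(x)$ defections on average. Averaging the inequalities over these windows gives (5). □
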